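\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\UD}{\operatorname{UD}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Mn}{\operatorname{M}_n}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title[Parameter reduction in odd degree]
{A short proof of parameter reduction for division algebras of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be any field and let $n\ge5$ be odd. Lorenz, Reichstein, Rowen and
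Saltman proved that the universal division algebra of degree $n$ descends
to a field of transcendence degree $\frac12(n-1)(n-2)$ over $k$, over which
its center is rational. We give a short, self-contained proof. Rationality
comes from an explicit list of generators and one identity between them,
which replace the theorem of Lemire and Lorenz on the symmetric square of
the root lattice. Neither cohomology nor integral representation theory
is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $k$, of any characteristic; all fields below are extensions
of $k$. An algebra $A$ over a field $K$ is \emph{defined over} a subfield
$K_0$ if it is obtained from a $K_0$-algebra by extension of scalars.
A field extension is \emph{rational} if it is purely transcendental.

\subsection{Parameter reduction}

By a theorem of Amitsur, two generic $n\times n$ matrices generate a domain
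over $k$, and inverting the nonzero central elements of this domain gives a
division algebra of degree $n$; see \cite[Section~3.2]{rowen-pi}. This is the
\emph{universal division algebra} $\UD(n)$. Its center is denoted by $Z(n)$.
The following problem goes back to Procesi.

\begin{quote}
Find the least transcendence degree $d(n)$, over $k$, of a subfield of
$Z(n)$ over which $\UD(n)$ is defined.
\end{quote}

\noindent
The number $d(n)$ is also the essential dimension of
$\operatorname{PGL}_n$; cf.~\cite[Lemma~9.2]{reichstein}. The early
estimates were
\begin{gather*}
d(n)\le n^2 \quad\text{\cite{procesi}},\\
d(n)\le \tfrac12(n-1)(n-2)+n \quad\text{for odd $n$}
\quad\text{\cite{rowen-brauer}}.
\end{gather*}
Lorenz, Reichstein, Rowen and Saltman removed the summand $n$ from the
second estimate and added a rationality statement. Our purpose is to give a
simpler proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{lrrs}}]\label{thm1}
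For each odd $n\ge5$ one can find a field $k\subset F\subset Z(n)$ and a
central division $F$-algebra $D$ of degree $n$ with the following
properties:
\begin{enumerate}
\item $\UD(n)=D\otimes_F Z(n)$;
\item $\trdeg_k F=\frac12(n-1)(n-2)$;
\item the extension $Z(n)/F$ is rational.
\end{enumerate}
Consequently $d(n)\le\frac12(n-1)(n-2)$.
\end{thm}

For $n=5$ the numerical bound has been superseded
\cite[Corollary~B]{bvdb}. Part~(c) remains of use even there: in the form
of Proposition~\ref{prop.main}(b) below, it is quoted as the first step in
Belmans' proof that $Z(5)$ is rational over $k$
\cite[Proposition~1]{belmans}.

\subsection{Earlier proofs}

Theorem~\ref{thm1} was first obtained by Lorenz and Reichstein \cite{lr}
for $k$ algebraically closed of characteristic zero. Both \cite{lr} and
\cite{lrrs} take $F=k(\bigwedge^2A_{n-1})^{\Sn}$, where $A_{n-1}$ is the
root lattice of the symmetric group $\Sn$.

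For part~(a), the argument in \cite{lr} uses compressions of varieties and
an Ext computation. The one in \cite{lrrs} uses Rowen's normalized Brauer
factor sets \cite{rowen-brauer}, together with a description of relative
Brauer groups by lattice maps. Favi and Florence \cite{ff} later recovered
the bound on $d(n)$ by constructing a versal torsor. Recently Belmans and
Van den Bergh \cite[Lemma~2]{bvdb} gave a direct matrix version of Rowen's
normalization.

For part~(c), both \cite{lr} and \cite{lrrs} rely on the theorem of Lemire
and Lorenz \cite[Sections~3.3--3.5]{ll} that
$\operatorname{Sym}^2A_{n-1}\oplus\bbZ^n\oplus\bbZ$ is a permutation
lattice for odd $n$. That theorem is proved by showing that
$H^1(\mathcal H,\operatorname{Sym}^2A_{n-1})$ vanishes for all subgroups
$\mathcal H\le\Sn$, and then splitting an exact sequence obtained from a
pull-back. We know of no earlier proof of (c) that avoids it.

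\subsection{The present proof}

We keep the field $F$ of \cite{lr,lrrs}. Let the first generic matrix be
diagonal and let $Y=(y_{ij})$ be the second. We factor the entries of $Y$ as
\[ y_{ij}=w_{ij}z_{ij}, \]
where $(z_{ij})$ is Rowen's normalization of $Y$; it is exactly the matrix
$\Phi(Y)$ of \cite[Lemma~2]{bvdb}. The factors $z_{ij}$ give $D$ at once.
This half of the proof is a matrix form of the known argument.

The new observation is that the complementary factors $w_{ij}$ prove (c).
After its columns are rescaled, the matrix $(w_{ij})$ is symmetric up to
factors from $k(\bigwedge^2A_{n-1})$; see Lemma~\ref{lem.key}(b). This leaves
just as many generators as the transcendence degree requires, and Galois
descent finishes the proof.

Beyond the definition of $\UD(n)$, we assume only elementary field theory
and the fact that reduced characteristic polynomials have coefficients in
the center. Section~\ref{sect.prelim} proves two classical lemmas, versions
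of which also underlie the earlier proofs. The argument proper is in
Section~\ref{sect.proof}.

\section{Preliminaries}\label{sect.prelim}

\subsection{Galois descent}

\begin{lem}[Speiser \cite{speiser}]\label{lem.speiser}
Let a finite group $\cG$ act faithfully on a field $K$ and semilinearly on
a finite-dimensional $K$-vector space $V$. Then $V$ has a $K$-basis of
$\cG$-fixed vectors, and any such basis is a $K^{\cG}$-basis of $V^{\cG}$.
\end{lem}

\begin{proof}
Suppose a linear form $\lambda\colon V\to K$ vanishes on $V^{\cG}$.
For $v\in V$ and all $a\in K$,
\[ 0=\lambda\Bigl(\sum_{\sigma\in\cG}\sigma(av)\Bigr)
    =\sum_{\sigma\in\cG}\lambda(\sigma v)\,\sigma(a). \]
Distinct automorphisms of $K$ are linearly independent, so $\lambda(v)=0$.
Hence $V^{\cG}$ spans $V$. A linear combination of fixed basis vectors is
fixed if and only if its coefficients are.
\end{proof}

\subsection{Balanced monomials}

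The indices $i,j,h$ run from $1$ to $n$. Let $\Omega=k(x_i,y_{ij})$ be the
field of rational functions in $n+n^2$ variables, with $\Sn$ acting on the
indices. By a \emph{monomial} we mean a product $\mu$ of integer powers of
the $y_{ij}$. We write $\mu[a_{ij}]$ for the result of substituting elements
$a_{ij}\in\Omega^*$ for the $y_{ij}$.

Let $\wt$ be the homomorphism from the group of monomials to $\bbZ^n$ with
$\wt(y_{ij})=\varepsilon_i-\varepsilon_j$, where the $\varepsilon_i$ form
the standard basis. Call $\mu$ \emph{balanced} if $\wt(\mu)=0$. In that case
\begin{equation}\label{e.scale}
\mu[g_i\,a_{ij}\,g_j^{-1}]=\mu[a_{ij}]
\qquad\text{for all } g_1,\dots,g_n\in\Omega^*.
\end{equation}
Let $E$ be the field generated over $k$ by the $x_i$ and the balanced
monomials. The group $\Sn$ acts faithfully on $E$. The image of $\wt$ has
rank $n-1$, so its kernel has rank $n^2-n+1$. Since multiplicatively
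independent monomials are algebraically independent,
\begin{equation}\label{e.trdegE}
\trdeg_k E=n^2+1.
\end{equation}

\subsection{The universal division algebra}

We may take the two generic matrices to be
\[ X=\diag(x_1,\dots,x_n)\quad\text{and}\quad Y=(y_{ij}), \]
so that $\UD(n)\subset\Mn(\Omega)$. Indeed, the first generic matrix has
algebraically independent eigenvalues and can be diagonalized over the
algebraic closure of the field generated by its entries. The same
conjugation subjects the entries of the second matrix to an invertible
linear substitution over that closure, so they remain independent over it.

Let $e_{ij}$ be the matrix units. The rule
$\sigma(a\,e_{ij})=\sigma(a)\,e_{\sigma(i)\sigma(j)}$ defines an action of
$\Sn$ on the ring $\Mn(\Omega)$ that fixes $X$ and $Y$. Since $y_{ii}$ and
$y_{ij}y_{jh}/y_{ih}$ are balanced,
\[ B=\bigoplus_{i,j}E\,y_{ij}e_{ij} \]
is an $\Sn$-stable $E$-subalgebra of $\Mn(\Omega)$. The next lemma is the
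description of $\UD(n)$ due to Procesi \cite{procesi} and Formanek
\cite[Theorem~3]{formanek}; see also \cite[Section~2]{rowen-brauer}.

\begin{lem}\label{lem.ud}
$Z(n)=E^{\Sn}$ and $\UD(n)=B^{\Sn}$.
\end{lem}

\begin{proof}
The matrices $X$ and $Y$ generate $\Mn(\Omega)$ as an $\Omega$-algebra.
Hence $Z(n)$ consists of scalars and
$\UD(n)\otimes_{Z(n)}\Omega=\Mn(\Omega)$. The ring $B^{\Sn}$ contains $X$
and $Y$, and its scalar matrices form the field $E^{\Sn}$. Therefore
$\UD(n)\subset B^{\Sn}$ and $Z(n)\subset E^{\Sn}$.

The characteristic polynomial of a matrix in $\UD(n)$ is its reduced
characteristic polynomial, and so has coefficients in $Z(n)$. Thus the
subfield $L=Z(n)(x_1,\dots,x_n)$ of $E$ has degree at most $n!$ over $Z(n)$,
and every matrix in the algebra $L\cdot\UD(n)$ has its trace in $L$. This
algebra contains the $e_{ii}$, which are polynomials in $X$ over $L$. Hence
\[ y_{1i}\,y_{ij}\,y_{1j}^{-1}
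 =\frac{\tr(e_{11}Ye_{ii}Ye_{jj}Y)}{\tr(e_{11}Ye_{jj}Y)}\in L. \]
By \eqref{e.scale} with $g_i=y_{1i}$, all balanced monomials lie in $L$;
that is, $L=E$. As $[E:E^{\Sn}]=n!$, we obtain $Z(n)=E^{\Sn}$. Finally,
$B^{\Sn}$ has dimension $n^2$ over this field by Lemma~\ref{lem.speiser},
so it equals $\UD(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sect.proof}

From now on $n=2m-1\ge5$.

\subsection{The field of definition}

Put
\[ u_{ij}=y_{ij}/y_{ji},\qquad t_{ijh}=u_{ij}u_{jh}u_{hi}. \]
Let $E_0\subset E$ be the field generated over $k$ by all the $t_{ijh}$,
and let
\[ F=E_0^{\Sn}\subset Z(n). \]
For distinct $i,j,h$, the monomial $t_{ijh}$ determines the set
$\{i,j,h\}$. Since $n>3$, only the identity permutation preserves every such
set. Thus $\Sn$ acts faithfully on $E_0$.

We have $t_{ijh}=t_{1ij}t_{1jh}t_{1hi}$ and $t_{1ji}=t_{1ij}^{-1}$, and
$t_{ijh}=1$ if two indices coincide. So $E_0$ is generated by the $t_{1ij}$
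with $1<i<j$. These are algebraically independent, because each involves a
variable $y_{ij}$ that occurs in none of the others. This gives part~(b) of
the theorem:
\begin{equation}\label{e.trdegF}
\trdeg_kF=\trdeg_kE_0=\tfrac12(n-1)(n-2).
\end{equation}

\subsection{Factoring the entries of $Y$}

Let $r_i=\prod_h y_{ih}$ and $c_i=\prod_h y_{hi}$ be the products along the
$i$th row and the $i$th column of $Y$, diagonal entry included. Define
\[ z_{ij}=u_{ij}^{\,m}\,\frac{r_j}{r_i},\qquad
   w_{ij}=\frac{y_{ij}}{z_{ij}},\qquad
   v_i=\frac{r_ic_i}{\tr Y}. \]
The group $\Sn$ acts on each of these families through the indices. Since
$\wt(r_i)=n\varepsilon_i-\sum_h\varepsilon_h=-\wt(c_i)$, the monomial
$r_ic_i$ is balanced, and
\[ \wt(z_{ij})=(2m-n)(\varepsilon_i-\varepsilon_j)=\wt(y_{ij}). \]
Hence $v_i$ and $w_{ij}$ lie in $E^*$.

\begin{lem}\label{lem.key}
\leavevmode
\begin{enumerate}
\item $\mu[z_{ij}]\in E_0$ for every balanced monomial $\mu$.
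\item $v_iw_{ji}=v_jw_{ij}\prod_h t_{ijh}$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Applying \eqref{e.scale} with $g_i=r_i$ and then with $g_i=u_{1i}$, we
get $\mu[z_{ij}]=\mu[u_{ij}]^m=\mu[t_{1ij}]^m$.

\smallskip
(b) By definition, $w_{ji}/w_{ij}=u_{ij}^{2m-1}(r_j/r_i)^2$. Therefore
\[ \frac{v_iw_{ji}}{v_jw_{ij}}
  =u_{ij}^{\,n}\cdot\frac{r_j}{c_j}\cdot\frac{c_i}{r_i}
  =\prod_h u_{ij}u_{jh}u_{hi}. \qedhere \]
\end{proof}

\subsection{Descent and rationality}

The two remaining assertions of Theorem~\ref{thm1} make up the next
proposition.

\begin{prop}\label{prop.main}
\leavevmode
\begin{enumerate}
\item $\UD(n)=D\otimes_FZ(n)$ for a central division $F$-algebra $D$ of
degree $n$.
\item $Z(n)$ is rational over $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We have $z_{ii}=1$ and $z_{ij}z_{jh}=t_{ijh}^{\,m}z_{ih}$, so
\[ B_0=\bigoplus_{i,j}E_0\,z_{ij}e_{ij} \]
is an $\Sn$-stable $E_0$-algebra. Set $D=B_0^{\Sn}$. Since $w_{ij}\in E^*$,
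the matrices $z_{ij}e_{ij}$ form an $E$-basis of $B$, and hence so does
every $E_0$-basis of $B_0$. Choose one consisting of $\Sn$-fixed matrices.
By Lemmas~\ref{lem.speiser} and~\ref{lem.ud}, it is both an $F$-basis of $D$
and a $Z(n)$-basis of $\UD(n)$. Thus $\UD(n)=D\otimes_FZ(n)$. It follows
that $D$ has center $F$, dimension $n^2$ and no zero divisors, so it is a
central division algebra of degree $n$.

\smallskip
(b) Let $V\subset E$ be the $E_0$-span of the elements
\[ x_i,\qquad v_i,\qquad v_jw_{ij}\quad(i\ne j). \]
This space is $\Sn$-stable. By Lemma~\ref{lem.key}(b), the elements
$v_jw_{ij}$ with $i>j$ are redundant. Comparing with \eqref{e.trdegE} and
\eqref{e.trdegF}, we find
\begin{equation}\label{e.count}
\dim_{E_0}V\le 2n+\binom n2=n^2+1-\binom{n-1}2=\trdeg_{E_0}E.
\end{equation}

We claim that the field $K=E_0(V)$ is all of $E$. It contains the $x_i$,
the $v_i$ and the $w_{ij}$ with $i\neq j$. Let $M$ be the group of balanced
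monomials in the off-diagonal variables. For $\mu\in M$,
Lemma~\ref{lem.key}(a) gives
\[ \mu=\mu[w_{ij}]\,\mu[z_{ij}]\in K. \]
So $M\subset K$, and it remains to recover the diagonal variables. Reading
off their exponents in the balanced monomials $w_{ij}$ and $r_ic_i$, we see
that
\[ w_{ij}\in\frac{y_{ii}}{y_{jj}}\,M\quad(i\ne j),
   \qquad v_i\in\frac{y_{ii}^2}{\tr Y}\,M. \]
Hence $K$ contains all $y_{ii}/y_{jj}$ and all $y_{ii}^2/\tr Y$, and with
them
\[ y_{ii}=\frac{y_{ii}^2}{\tr Y}\,\sum_j\frac{y_{jj}}{y_{ii}}. \]
This proves the claim.

By Lemma~\ref{lem.speiser}, $V$ has an $E_0$-basis $s_1,\dots,s_N$ contained
in $E^{\Sn}=Z(n)$. These elements generate $E$ over $E_0$, so
\eqref{e.count} forces them to be algebraically independent over $E_0$.
Moreover,
\[ [E:F(s_1,\dots,s_N)]\le[E_0:F]=n!=[E:Z(n)]. \]
Therefore $Z(n)=F(s_1,\dots,s_N)$ is rational over $F$. This proves the
proposition, and with it Theorem~\ref{thm1}.
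\end{proof}

\begin{remark}
Identify $y_{ij}$ with $\varepsilon_i\otimes\varepsilon_j$, and write
$a\wedge b=a\otimes b-b\otimes a$. Then $t_{ijh}$ becomes
$(\varepsilon_i-\varepsilon_j)\wedge(\varepsilon_j-\varepsilon_h)$, and
these elements generate $\bigwedge^2A_{n-1}$. So
$F=k(\bigwedge^2A_{n-1})^{\Sn}$, and Proposition~\ref{prop.main} also
recovers the more precise statement \cite[Proposition~4.1]{lrrs}.
\end{remark}

\end{document}
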